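\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal bounds for symmetries of iterates]{On optimal bounds for symmetries of iterates of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rational function $F$, let $G(F)$ be the group of M\"obius transformations $\sigma$ for which $F\circ\sigma$ is a M\"obius transformation of $F$. Pakovich proved that if $A$ has degree $n\geq2$ and is not conjugate to $z^{\pm n}$, then the orders of the groups $G(A^{\circ k})$, $k\geq 2$, are bounded in terms of $n$. We find the best possible bound for every $n$. It equals $4n$, except that it equals $24$ for $n=2,4,5$ and $60$ for $n=7,11,13$. We also find the best possible bound for the deck groups of the iterates of $A$ and, for $n\geq 3$, for the group of M\"obius transformations preserving the measure of maximal entropy of $A$. The main tool is a description of the compositions $U\circ V$ having a symmetry of order greater than $2\deg V$.
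\end{abstract}

\maketitle

\section{Introduction}

For a non-constant rational function $F$, we write $G(F)$ for the group of M\"obius transformations $\sigma$ satisfying
$$F\circ\sigma=\gamma_F(\sigma)\circ F$$
for some M\"obius transformation $\gamma_F(\sigma)$. The map $\gamma_F$ is a homomorphism. Its kernel $\Sigma(F)$ is the deck group of $F$, and the elements that it fixes form the automorphism group $\Aut(F)$. A rational function $A$ of degree $n\geq 2$ thus gives rise to the sequence of groups $G(A^{\circ k})$ and to the two groups
$$\Sigma_\infty(A)=\bigcup_{k\geq1}\Sigma(A^{\circ k}),\qquad \Aut_\infty(A)=\bigcup_{k\geq1}\Aut(A^{\circ k}).$$

These groups were studied by Pakovich \cite{sym}, whose notation we follow. His main theorem states that, unless $A$ is conjugate to $z^{\pm n}$, the orders of the groups $G(A^{\circ k})$, $k\geq2$, are bounded by a function of $n$. The proof goes through a finiteness theorem for semiconjugate rational functions \cite{fin}, and no explicit bound is stated. Sharp bounds were later obtained by Koch, Lindsey, and Sharland \cite{kls1}, \cite{kls2} for the deck groups in the case where $A$ has only two critical points. For such $A$, not conjugate to $z^{\pm n}$, they showed that the largest value of $|\Sigma_\infty(A)|$ is $4n$ for even $n$ and $n$ for odd $n$.

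In this paper, we determine the optimal bound in the theorem of Pakovich, in every degree and with no further assumption on $A$. Set
$$M(n)=\begin{cases}24& \text{if } n=2,4,5,\\ 60&\text{if } n=7,11,13,\\ 4n&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{t1}
Suppose that a rational function $A$ has degree $n\geq2$ and is not conjugate to $z^{\pm n}$. Then
$$|G(A^{\circ k})|\leq M(n)\quad\text{for all } k\geq2,$$
and for every $n\geq 2$ equality holds for some such $A$ and $k=2$. Moreover, every element of $G(A^{\circ k})$, $k\geq 2$, has order at most $2n$, unless $n=2$ and $k$ is odd, in which case its order is at most $8$.
\end{theorem}

Our second result shows that the bounds of Koch, Lindsey, and Sharland hold whatever the number of critical points. It also treats the automorphism groups.

\begin{theorem}\label{t2}
For $A$ as in Theorem \ref{t1}, the order of $\Sigma_\infty(A)$ is at most $4n$ if $n$ is even, and at most $n$ if $n$ is odd. These bounds are attained for every $n$. The order of $\Aut_\infty(A)$ is at most $\max\{60,2n-2\}$, and this bound is attained for every $n\geq31$.
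\end{theorem}

Both $\Sigma_\infty(A)$ and $\Aut_\infty(A)$ are contained in the group $E(A)$ of all M\"obius transformations preserving the measure of maximal entropy $\mu_A$. For $A$ as above, $E(A)$ is finite by a theorem of Levin \cite{lev}. We prove the following quantitative form of this fact.

\begin{theorem}\label{t3}
For $A$ as in Theorem \ref{t1}, we have $|E(A)|\leq M(n)$. This bound is attained for every $n\geq3$.
\end{theorem}

Notice that we do not claim optimality for $\Aut_\infty(A)$ when $n\leq30$, or for $E(A)$ when $n=2$.

These theorems rest on a statement that involves no dynamics. It says that a symmetry of a composition has order at most twice the degree of the inner factor, regardless of the outer factor, apart from explicit exceptions.

\begin{theorem}\label{t4}
Let $F=U\circ V$, where $U$ and $V$ are non-constant rational functions. Assume that $G(F)$ contains a rotation $\sigma=\zeta z$ of finite order $d>2\deg V$. Then one of the following holds, where $r\geq1$ and $\alpha$ is a M\"obius transformation.
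\begin{enumerate}[label=\roman*)]
\item $V=\alpha\circ z^r$.
\item $V=\alpha\circ(z^r+cz^{-r})$, where $c\neq0$.
\item $V=W\circ z^r$, where $\deg W=2$ and $d=5r$, and the monodromy group of $F$ is not solvable.
\end{enumerate}
\end{theorem}

The theorem fails for $d=2\deg V$ (Remark \ref{sharp}). It may be read as a result about the equation $U\circ V=X\circ z^d$. Equations of this kind involving a Galois covering are studied in \cite{int} under a minimality assumption on the degrees, which in our notation reads $\deg U=d$. Here no restriction on $U$ is imposed.

To prove Theorem \ref{t4}, we attach to $V$ and $\sigma$ an edge-transitive bipartite graph. A lower bound for the cuts of this graph forces a right factor of $V$ to have more ramification than the Riemann--Hurwitz formula allows. The bound for cuts is obtained by the method of atoms, which goes back to Watkins \cite{wat} and Mader \cite{mad}. A related statement about bipartite graphs was proved by Wang and Zhang \cite{wz}.

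The plan of the paper is this. In the second section, we collect basic facts and treat iterates of cyclic and dihedral Galois coverings. In the third section, we construct the graph and derive the main inequality, and in the fourth we prove Theorem \ref{t4}. Theorems \ref{t1} and \ref{t2}, together with the extremal examples, occupy the fifth section. The sixth is devoted to Theorem \ref{t3}.

\section{Groups $G(F)$ and Galois coverings}

A finite group of M\"obius transformations is cyclic, dihedral, or isomorphic to $A_4$, $S_4$, or $A_5$. We denote the dihedral group of order $2l$ by $D_{2l}$, allowing $l=2$. For a finite group $K$, we denote by $\theta_K$ any generator of the field of $K$-invariant rational functions. The functions $\theta_K$ are exactly the rational Galois coverings. Their branch orders are $(l,l)$, $(2,2,l)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ for $K=C_l$, $D_{2l}$, $A_4$, $S_4$, $A_5$ respectively, and their critical values can be placed at will.

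We use three classical facts. First, if all multiplicities of a rational function $F$ over each critical value of $\theta_K$ are divisible by the corresponding branch order, then $F=\theta_K\circ Y$ for some rational $Y$. Moreover, $\theta_K\circ Y_1=\theta_K\circ Y_2$ implies that $Y_1=\tau\circ Y_2$ with $\tau\in K$. Second, if $t_1,t_2,\dots$ are distinct points and all multiplicities of $F$ over $t_i$ are at least $s_i$, then the Riemann--Hurwitz formula gives
\begin{equation}\label{rh}
\sum_i\Big(1-\frac1{s_i}\Big)<2.
\end{equation}
Third, a composition has solvable monodromy group if and only if each of its factors does.

A {\it quasi-power} is a function $\alpha\circ z^n\circ\beta$, where $n\geq 2$ and $\alpha,\beta$ are M\"obius transformations. We write $c(F)$ for the set of critical values of $F$. The following facts are proved in \cite[Section 2]{sym}, for functions of degree at least two.
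\begin{enumerate}[label=(F\arabic*)]
\item The order of $\Sigma(F)$ divides $\deg F$. Elements of $G(F)$ preserve the multiplicities of $F$, and their images under $\gamma_F$ preserve $c(F)$.
\item $F$ is a quasi-power if and only if $|c(F)|=2$. If $F$ is not a quasi-power, then $G(F)$ is finite, and its elements have order at most $\deg F$.
\item If $A^{\circ2}$ is a quasi-power, then $A$ is conjugate to $z^{\pm n}$.
\end{enumerate}
Since $c(A^{\circ2})\subseteq c(A^{\circ k})$, the groups in Theorem \ref{t1} are finite.

\begin{lemma}\label{qp}
Let $A$ be a quasi-power not conjugate to $z^{\pm n}$. If $\sigma$ and $\gamma_A(\sigma)$ both belong to $G(A)$, then $\gamma_A(\sigma)$ has order at most two.
\end{lemma}

\begin{proof}
The transformation $\gamma_A(\sigma)$ preserves the pair of critical values and the pair of critical points of $A$. These pairs are different, since $A$ is not conjugate to $z^{\pm n}$. Hence the square of $\gamma_A(\sigma)$ has at least three fixed points.
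\end{proof}

\begin{lemma}\label{cop}
If $G(F)$ contains a subgroup $D_{2d}$ that meets $\Sigma(F)$ trivially, then $d$ is coprime to $\deg F$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a rotation of order $d$ and $\iota$ a reflection in this subgroup. Then $\iota$ interchanges the two fixed points of $\sigma$, and $\gamma_F(\iota)$ interchanges the two fixed points of $\gamma_F(\sigma)$. Hence $F$ maps the first pair bijectively onto the second. Changing coordinates in the source and in the target, we may assume that $\sigma=\zeta z$, $F(0)=0$, and $F(\infty)=\infty$. Then $\gamma_F(\sigma)=\zeta^mz$ with $m=\mult_0F$, so that $m$ is coprime to $d$. The other zeros of $F$ form orbits of length $d$, whence $\deg F\equiv m\pmod d$.
\end{proof}

\begin{corollary}\label{poly}
Assume that $\deg F$ has the same prime divisors as $n\geq 2$. Then every subgroup $K\subseteq G(F)$ isomorphic to $A_4$, $S_4$, or $A_5$ has order at most $M(n)$.
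\end{corollary}

\begin{proof}
We have $M(3)=12$ and $M(n)\geq24$ for $n\neq3$. The group $K\cap\Sigma(F)$ is normal in $K$, and its order divides $\deg F$. If $K\cong S_4$ and $n=3$, this group is trivial, contrary to Lemma \ref{cop} applied to $D_6\subset S_4$.

Let $K\cong A_5$. If $K\subseteq\Sigma(F)$, then $30$ divides $n$. Otherwise $K\cap\Sigma(F)$ is trivial, and $n$ is coprime to $30$ because $A_5$ contains $D_4$, $D_6$, and $D_{10}$. In both cases, either $n\in\{7,11,13\}$ or $n\geq15$, so that $M(n)\geq60$.
\end{proof}

\begin{lemma}\label{peel}
Let $F=B\circ F_1$, where $B=\theta_K$ and $K$ is a non-trivial cyclic or dihedral group. If $|K|=2$, assume in addition that there are only two points over which all multiplicities of $F$ are even. Then every $\sigma\in G(F)$ belongs to $G(F_1)$, and $\gamma_{F_1}(\sigma)\in G(B)$.
\end{lemma}

\begin{proof}
Let $s(t)$ be the greatest common divisor of the multiplicities of $F$ over $t$, and $b(t)$ the branch order of $B$ at $t$. Then $b(t)$ divides $s(t)$, and $\nu=\gamma_F(\sigma)$ preserves the function $s$. We claim that $\nu$ preserves $b$.

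If $K=C_l$, then the two critical values of $B$ are the only points where $l$ divides $s$. This follows from \eqref{rh} for $l\geq3$, and is assumed for $l=2$. If $K=D_{2l}$, then by \eqref{rh} the three critical values of $B$ are the only points where $s>1$, so $\nu$ permutes them. If $l\geq3$ and $\nu$ moved the point where $b=l$, then $s$ would be divisible by $\lcm(2,l)\geq4$ at two of these points, contrary to \eqref{rh}. The claim follows.

Consequently, $\nu\circ B=B\circ\rho$ for some M\"obius transformation $\rho\in G(B)$. Thus $B\circ F_1\circ\sigma=B\circ\rho\circ F_1$, and $F_1\circ\sigma=\tau\circ\rho\circ F_1$ for some $\tau\in K\subseteq G(B)$.
\end{proof}

For cyclic $K$ and $\sigma\in\Sigma(A^{\circ k})$, the next statement follows from \cite{kls2}. The quadratic functions that need separate treatment in its proof are called critically coalescing in \cite{kls1}.

\begin{theorem}\label{gal}
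Let $A=\theta_K$, where $K$ is cyclic or dihedral of order $n\geq2$, and assume that $A$ is not conjugate to $z^{\pm n}$. Let $\sigma\in G(A^{\circ k})$, $k\geq2$, have order $d$.
\begin{enumerate}[label=\roman*)]
\item If $K$ is dihedral, then $d\leq n$.
\item If $K$ is cyclic and $n\geq3$, then $\sigma^2\in K$, and hence $d\leq2n$.
\item If $n=2$, then $d\leq4$ for even $k$, and $d\leq8$ for odd $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that Lemma \ref{peel} applies to $B=A$ and $F=A^{\circ j}$ for all $j\geq 2$, as it does when $n\geq3$. Using it for $j=k,k-1,\dots,2$, we see that $\sigma\in G(A)$ and $\gamma_A(\sigma)\in G(A)$. If $K$ is dihedral, then $d\leq n$ by (F2). If $K$ is cyclic, then $\sigma^2\in\Sigma(A)=K$ by Lemma \ref{qp}.

Otherwise $n=2$, and for some $j\geq2$ all multiplicities of $A^{\circ j}$ over some point $t\notin c(A)$ are even. Take the least such $j$. All multiplicities of $A^{\circ(j-1)}$ over the two points of $A^{-1}\{t\}$ are even, so $A^{-1}\{t\}=c(A)$ by minimality. Therefore, all multiplicities of $A^{\circ2}$ over the three points of $c(A)\cup\{t\}$ are even. Since $A^{\circ 2}$ has degree four, it is a Galois covering with group $D_4$, and the elements of $G(A^{\circ2})$ have order at most four by (F2).

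Now apply Lemma \ref{peel} repeatedly with $B=A^{\circ2}$. For even $k$, we obtain $\sigma\in G(A^{\circ2})$, so $d\leq4$. For odd $k$, we obtain $\sigma\in G(A)$ and $\gamma_A(\sigma)\in G(A^{\circ2})$, so $d\leq8$.
\end{proof}

\section{Groups $G(U\circ V)$ and edge-transitive graphs}

Let $W$ be a rational function of degree $w\geq2$, and $\sigma$ a M\"obius transformation of finite order $d$. We call the pair $(W,\sigma)$ {\it reduced} if the functions $W\circ\sigma^i$, $0\leq i<d$, generate $\C(z)$, and $\C(W)$ contains a non-constant $\sigma$-invariant function. In this case $d\geq 2$. We denote by $\Phi$ a generator of the field of $\sigma$-invariant elements of $\C(W)$, which exists by the L\"uroth theorem.

\begin{lemma}\label{red}
Let $F=U\circ V$, and let $\sigma\in G(F)$ have finite order $d$. Then $V=W\circ Y$, where $Y\circ\sigma=\sigma'\circ Y$ for a M\"obius transformation $\sigma'$ satisfying
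$$U\circ W\circ\sigma'=\gamma_F(\sigma)\circ U\circ W,$$
and either $\deg W=1$ or the pair $(W,\sigma')$ is reduced. If $\sigma=\zeta z$ and $d>\deg V$, then one can take $Y=z^r$, so that $\sigma'=\zeta^rz$ has order at least $d/r$.
\end{lemma}

\begin{proof}
Let $Y$ generate the compositum of the fields $\C(V\circ\sigma^i)$. This compositum is preserved by $\sigma$, so $Y\circ\sigma=\sigma'\circ Y$ for some $\sigma'$. Write $V=W\circ Y$. Since $V\circ\sigma^i=W\circ\sigma'^i\circ Y$, the functions $W\circ\sigma'^i$ generate $\C(z)$. The displayed equality is obtained by cancelling $Y$. It shows that $\theta_{\langle\gamma_F(\sigma)\rangle}\circ U\circ W$ is $\sigma'$-invariant.

Finally, if $d>\deg Y\geq2$, then $Y$ is a quasi-power by (F2). Its pair of critical points is preserved by $\sigma=\zeta z$, which has order greater than two, so this pair is $\{0,\infty\}$.
\end{proof}

\begin{lemma}\label{easy}
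For a reduced pair $(W,\sigma)$, the following hold.
\begin{enumerate}[label=\roman*)]
\item No non-identity element of $\Sigma(W)$ commutes with $\sigma$.
\item $\Phi$ has at least three critical values.
\item If $d\geq6$, then $|\Sigma(W)|\leq2$, and a non-identity element $\iota\in\Sigma(W)$ satisfies $\iota\sigma\iota=\sigma^{-1}$. In particular, if also $w\geq3$, then neither $W$ nor $\Phi$ is a Galois covering.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\Sigma(W)$ commuting with $\sigma$ fixes all the functions $W\circ\sigma^i$, which gives i). The finite group $\Sigma(\Phi)$ contains $\sigma$ and $\Sigma(W)$, and if $\Phi$ is Galois, then so is $W$. If $\Phi$ had only two critical values, it would be Galois with a cyclic group, contrary to i). Finally, if $d\geq6$, then $\Sigma(\Phi)$ is cyclic or dihedral. Its rotation subgroup contains $\sigma$, and meets $\Sigma(W)$ trivially by i). This gives iii).
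\end{proof}

The combinatorial input is the following lemma.

\begin{lemma}\label{cut}
Let $\mathcal G$ be a finite connected simple bipartite graph with parts $\mathcal V$ and $\mathcal B$, whose vertices have degrees $d\geq2$ and $w\geq2$ respectively. Assume that a group $\Gamma$ acts on $\mathcal G$ preserving the parts and transitively on the edges. Let $S\subset\mathcal V$ and $T\subset\mathcal B$ be non-empty sets not joined by any edge. Then at least $dw(1-1/p)$ edges meet neither $S$ nor $T$, where $p$ is the least prime divisor of $dw$.
\end{lemma}

\begin{proof}
Call pairs $(S,T)$ as in the statement admissible. If $\mathcal G$ has $N$ edges, then the number of edges meeting neither $S$ nor $T$ is
$$f(S,T)=N-d|S|-w|T|.$$
Let $f_0$ be the minimum of $f$ over admissible pairs. Among the pairs attaining it, choose one for which $\min\{d|S|,w|T|\}$ is least. The statement is symmetric in the two parts, so we may assume that $d|S|\leq w|T|$.

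Let $(S',T')$ be a translate of $(S,T)$ under $\Gamma$ with $S\cap S'\neq\emptyset$. Then the pair $(S\cap S',T\cup T')$ is admissible. If $T\cap T'$ were empty, we would have
$$f(S\cap S',T\cup T')<N-2w|T|\leq f_0,$$
which is impossible. Hence $(S\cup S',T\cap T')$ is admissible too. The values of $f$ at these two pairs add up to $2f_0$, so both equal $f_0$. By the choice of $S$, we get $S\cap S'=S$. Thus the translates of $S$ form a partition of $\mathcal V$.

By edge-transitivity, there is a number $a\leq|S|$ such that every vertex of $\mathcal B$ has either $0$ or $a$ neighbors in each translate of $S$. In particular, $a$ divides $w$. If $a=w$, then $S$ and its neighbors form a union of components avoiding $T$, contrary to connectedness. So $a\leq w/p$. The set $S$ has $d|S|/a\geq d$ neighbors. None of them lies in $T$, and each is the end of $w-a$ edges not meeting $S$. Therefore, $f_0\geq d(w-a)\geq dw(1-1/p)$.
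\end{proof}

Now fix a reduced pair $(W,\sigma)$. Let $Z$ be a generic fiber of $\Phi$, and $\Gamma$ the monodromy group of $\Phi$ acting on $Z$. The transformation $\sigma$ acts on $Z$ with orbits of length $d$ and commutes with $\Gamma$. Recall that the fields $\C(X)$ between $\C(\Phi)$ and $\C(z)$ correspond to the $\Gamma$-invariant partitions of $Z$, the partition being given by the fibers of $X$. Composita correspond to common refinements, and intersections to finest common coarsenings.

Let $\mathcal V$ be the set of $\sigma$-orbits in $Z$, and $\mathcal B$ the set of fibers of $W$ in $Z$. We regard each point of $Z$ as an edge joining its orbit to its fiber. The resulting bipartite graph $\mathcal G$ has degrees $d$ and $w$, and $\Gamma$ is transitive on its edges. It is connected, because $\C(W)\cap\C(\theta_{\langle\sigma\rangle})=\C(\Phi)$. It is simple, because the field $\C(W,\theta_{\langle\sigma\rangle})$ is preserved by $\sigma$, and so contains all $W\circ\sigma^i$ and equals $\C(z)$.

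For $X$ with $\C(\Phi)\subseteq \C(X)$ and $h\in\Gamma$, set
\begin{equation}\label{beta}
\beta_X(h)=\big|\{z\in Z: hz\neq z,\ X(hz)=X(z)\}\big|=\deg X\cdot\fix_{X(Z)}h-\fix_Zh,
\end{equation}
where $\fix$ denotes the number of fixed points. For $t\in c(\Phi)$, let $g_t\in\Gamma$ be a branch cycle at $t$, and $L_t$ its order. The lengths of the cycles of $g_t$ are the multiplicities of $\Phi$ over $t$. We denote the set of these lengths by $\mathcal M_t$, and its least element by $s_t$.

The average number of fixed points of the powers of a permutation is the number of its cycles. Hence, writing $\Phi=X_1\circ X$, we have
$$\frac1{L_t}\sum_{j=1}^{L_t}\beta_X(g_t^j)=\deg X\cdot|X_1^{-1}\{t\}|-|\Phi^{-1}\{t\}|=\sum_{x\in\Phi^{-1}\{t\}}(\mult_xX-1).$$
The Riemann--Hurwitz formula for $X$ thus takes the form
\begin{equation}\label{avg}
\sum_{t\in c(\Phi)}\frac1{L_t}\sum_{j=1}^{L_t}\beta_X(g_t^j)=2\deg X-2.
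\end{equation}

\begin{lemma}\label{key}
If a non-identity element $h\in\Gamma$ has a fixed point in $Z$, then
$$\beta_W(h)\geq dw(1-1/p)\geq dw/2,$$
where $p$ is the least prime divisor of $dw$.
\end{lemma}

\begin{proof}
Since $h$ commutes with $\sigma$, its fixed points form a union of $\sigma$-orbits. Let $S\subseteq\mathcal V$ be the non-empty set of these orbits, and $T\subseteq\mathcal B$ the set of fibers moved by $h$. If $T$ were empty, we would have $W(\sigma^ihz)=W(\sigma^iz)$ for all $i$ and all $z\in Z$. This would give $h=1$, as the functions $W\circ\sigma^i$ separate the points of $Z$. No edge joins $S$ to $T$, and the edges meeting neither set are exactly the points counted by $\beta_W(h)$. So Lemma \ref{cut} applies.
\end{proof}

Let $\delta_t$ be the proportion of those $j$, $1\leq j\leq L_t$, for which $g_t^j$ has a fixed point but is not the identity. These are the $j<L_t$ divisible by some element of $\mathcal M_t$. Therefore,
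\begin{equation}\label{low}
\delta_t\geq\frac1{s_t}-\frac1{L_t}.
\end{equation}
In particular, $\delta_t\geq1/2$ if $s_t=1$. The same holds if $s_t=2$ and $\mathcal M_t$ contains an odd number $q$, since then $j=q$ counts along with the even $j<L_t$. On the other hand, \eqref{avg} and Lemma \ref{key} give our main inequality
\begin{equation}\label{main}
\sum_{t\in c(\Phi)}\delta_t\leq\frac{2w-2}{dw(1-1/p)}\leq\frac{4(w-1)}{dw}.
\end{equation}

We close the section with two direct consequences, needed for Theorem \ref{t2}.

\begin{theorem}\label{eight}
Let $F=U\circ V$, and let $\sigma\in G(F)$ have finite order. If $\gamma_F(\sigma)$ has order at least eight, then $\sigma\in G(V)$.
\end{theorem}

\begin{proof}
Otherwise, Lemma \ref{red} provides a reduced pair $(W,\sigma')$ in which $\sigma'$ has order at least eight. By \eqref{main}, we have $\sum\delta_t<1/2$, so $s_t\geq2$ for all $t\in c(\Phi)$.

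The field $\bigcap_i\C(W\circ\sigma'^i)$ contains $U\circ W$ and $\Phi$, and is preserved by $\sigma'$. If $\Psi$ is its generator, then $\Psi\circ\sigma'=\tau\circ\Psi$, where the order of $\tau$ is at least that of $\gamma_F(\sigma)$, and $\Phi=\theta_{\langle\tau\rangle}\circ\Psi$. Hence $s_t\geq8$ for two critical values of $\Phi$. By Lemma \ref{easy}, ii), there is a third one, and this contradicts \eqref{rh}.
\end{proof}

\begin{lemma}\label{odd}
If $(W,\sigma)$ is reduced and $\deg\Phi$ is odd, then $d\leq w$.
\end{lemma}

\begin{proof}
By Lemma \ref{easy}, ii) and \eqref{rh}, some $t\in c(\Phi)$ has $s_t\leq2$. As $\deg\Phi$ is odd, $\mathcal M_t$ contains an odd number, so $\delta_t\geq1/2$. The numbers $d$ and $w$ divide $\deg\Phi$, so they are odd and $p\geq3$. Now \eqref{main} gives $dw\leq6(w-1)$. If $d>w$, this forces $(d,w)=(5,3)$, for which the inequality fails.
\end{proof}

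\section{Elements of large order in $G(U\circ V)$}

We keep the notation of the previous section. The following lemma locates ramification of $W$ that \eqref{main} may miss. Here $v_p$ is the $p$-adic valuation.

\begin{lemma}\label{val}
Let $(W,\sigma)$ be reduced, $t\in c(\Phi)$, $p$ any prime, and $i\geq0$. If some but not all elements of $\mathcal M_t$ are divisible by $p^{i+1}$, then $p\leq w$ and
$$\frac1{L_t}\sum_{\substack{1\leq j\leq L_t\\ v_p(j)=i}}\beta_W(g_t^j)\geq p-1.$$
\end{lemma}

\begin{proof}
Let $m(z)$ be the length of the cycle of $g_t$ through $z\in Z$. This function is constant on $\sigma$-orbits. Since $\mathcal G$ is connected, some fiber $B\in\mathcal B$ contains points $z,z'$ such that $p^{i+1}$ divides $m(z)$ but not $m(z')$. Let $m_0$ be the length of the cycle of $g_t$ on $\mathcal B$ through $B$. Then $m_0$ divides $m(z')$, so $b=v_p(m_0)\leq i$. Further, $m(z)=m_0e$, where $e\leq w$ and $p^{i+1-b}$ divides $e$. In particular, $p\leq w$.

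If $m_0$ divides $j$ and $v_p(j)=i$, then $g_t^j$ moves each of the $m_0e$ points of the cycle of $z$ inside its own fiber. The proportion of such $j$ is $(p-1)/(m_0p^{i+1-b})$. Their contribution is therefore at least $e(p-1)/p^{i+1-b}\geq p-1$.
\end{proof}

\begin{theorem}\label{two}
If a pair $(W,\sigma)$ is reduced and $d>2w$, then $w=2$.
\end{theorem}

\begin{proof}
Assume that $w\geq3$ and $d\geq2w+1$. By Lemma \ref{easy}, iii), neither $W$ nor $\Phi$ is a Galois covering. Put $\kappa=dw/2$, so that $\kappa\geq w(2w+1)/2$.

\medskip
\noindent{\it Step 1. The critical values of $\Phi$.} The right side of \eqref{main} is $8/21$ for $(w,d)=(3,7)$, and at most $1/3$ in all other cases. Hence $s_t\geq2$ for all $t\in c(\Phi)$. By Lemma \ref{easy}, ii) and \eqref{rh}, the function $\Phi$ has exactly three critical values, and the numbers $s_t$ form one of the triples
$$(2,2,l),\ \ l\geq2,\qquad (2,3,3),\qquad(2,3,4),\qquad(2,3,5).$$

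Let $z_0$ be a fixed point of $\sigma$, and $t_0=\Phi(z_0)$. Since $d$ divides $\mult_{z_0}\Phi$, the point $t_0$ is a critical value and $d$ divides $L_{t_0}$. Moreover, $s_{t_0}\neq2$. Otherwise $L_{t_0}$ would be even, and \eqref{low} would give $\delta_{t_0}\geq3/7$ for $d=7$ and $\delta_{t_0}\geq3/8$ for $d\geq8$, contrary to the bounds above.

\medskip
\noindent{\it Step 2. If $s_t\in\{2,3,5\}$, then $s_t$ divides all elements of $\mathcal M_t$. If $s_t=4$, then all elements of $\mathcal M_t$ are even.}

Let $s=s_t$ be prime, and suppose that $s$ does not divide some $q\in\mathcal M_t$. Then $L_t\geq sq\geq s(s+1)$, so $1/s-1/L_t\geq1/(s+1)$. In \eqref{avg} for $X=W$, estimate the terms with $s\mid j$ by Lemma \ref{key} and the other terms by Lemma \ref{val}. This gives
$$2w-2\geq\frac{w(2w+1)}{2(s+1)}+s-1,$$
which is equivalent to the false inequality $2(w-s-1)^2+w\leq0$.

Now let $s_t=4$, and suppose that $q\in\mathcal M_t$ is odd. Then $L_t\geq4q$. Denote by $x$ the part of $L_t^{-1}\sum_j\beta_W(g_t^j)$ coming from the $j$ not divisible by $4$. Lemma \ref{val} with $p=2$ and $i=0,1$ gives $x\geq2$. Lemma \ref{key} applied to the multiples of $q$ gives $x\geq3\kappa/(4q)$. Applying the same lemma to the multiples of $4$, we get
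\begin{equation}\label{four}
2w-2\geq\kappa\Big(\frac14-\frac1{4q}\Big)+x.
\end{equation}
The right side is at least
$$\frac\kappa4+\frac{2x}3\geq\frac{w(2w+1)}8+\frac43,$$
and this exceeds $2w-2$ for $w\geq5$. So $w\leq4$. By Lemma \ref{val}, all prime divisors of $q$ are at most $w$. Hence $q$ is a power of $3$, and $q\geq9$ since $q>s_t$.

The right side of \eqref{four} is now at least $w(2w+1)/9+2$, which equals $13/3$ for $w=3$ and $6$ for $w=4$. Thus $w=4$ and all our estimates are equalities. In particular, $\beta_W(g_t^4)=\kappa=18$. However, the fixed points of $g_t^4$ in $Z$ form cycles of $g_t$ of length four, so \eqref{beta} shows that $\beta_W(g_t^4)$ is divisible by $4$. This contradiction completes Step 2.

\medskip
\noindent{\it Step 3. A stronger form of \eqref{main}.} By Step 2, we can write $\Phi=\theta_K\circ Y$, where $K$ is chosen as follows. For the triples $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, we take $K=A_4$, $D_6$, $A_5$ respectively. For $(2,2,l)$, we take $K=C_2$, with $\theta_K$ branched over the two critical values other than $t_0$.

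We have $Y\circ\sigma=\bar\sigma\circ Y$ with $\bar\sigma\in K$. Identify $K$ with the Galois group of $\C(Y)/\C(\Phi)$, and let $H\subseteq K$ be the subgroup with fixed field $\C(Y)\cap\C(W)$. An element of $\C(Y)$ fixed by $H$ and $\bar\sigma$ is a $\sigma$-invariant element of $\C(W)$, so it lies in $\C(\Phi)$. Therefore,
\begin{equation}\label{gen}
K=\langle H,\bar\sigma\rangle.
\end{equation}
It follows that $H$ is non-trivial. This is clear if $K$ is not cyclic. If $K=C_2$, then $\bar\sigma$ fixes the point $Y(z_0)$, which is not critical for $\theta_K$, so $\bar\sigma$ is the identity and $H=K$.

Let $W'$ generate the field $\C(W,Y)$. The extension $\C(W')/\C(W)$ is Galois with group $H$, so $w=|H|\deg W'$. Since $W$ is not a Galois covering, $\deg W'\geq2$. In particular, $w$ is composite.

The group $\Gamma$ acts on $Y(Z)$ through a regular permutation group. Hence an element $h\in\Gamma$ having a fixed point in $Z$ satisfies $Y(hz)=Y(z)$ for all $z\in Z$. For such $h$, the conditions $W(hz)=W(z)$ and $W'(hz)=W'(z)$ are equivalent, so $\beta_W(h)=\beta_{W'}(h)$. Combining Lemma \ref{key} with \eqref{avg} for $X=W'$, we obtain
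\begin{equation}\label{better}
\sum_{t\in c(\Phi)}\delta_t\leq\frac{2\deg W'-2}{\kappa}\leq\frac{2(w-2)}{dw}.
\end{equation}

\medskip
\noindent{\it Step 4. Conclusion.} Suppose that the triple is $(2,2,l)$. The group $\Gamma$ is generated by branch cycles at the two critical values with $s_t=2$. If both had order two, they would be involutions without fixed points. A transitive group generated by two such involutions is regular, so $\Phi$ would be Galois. Hence one of them has $L_t\geq4$. Then $\delta_t\geq1/4>2/d$, since $d\geq 9$, contrary to \eqref{better}.

For the remaining triples, $s_{t_0}\leq5$ and $\delta_{t_0}\geq1/s_{t_0}-1/d$. So \eqref{better} gives
$$2w+1\leq d\leq s_{t_0}\Big(3-\frac4w\Big).$$
This is impossible for $w\geq6$. Thus $w=4$, and then $s_{t_0}=5$. It follows that $K=A_5$ and $|H|=\deg W'=2$. The involution $\iota\in\Sigma(W')\subseteq\Sigma(W)$ satisfies $Y\circ\iota=Y$, and $\iota\sigma\iota=\sigma^{-1}$ by Lemma \ref{easy}, iii). Hence $\bar\sigma=\bar\sigma^{-1}$. By \eqref{gen}, the group $A_5$ is generated by two elements of order at most two, which is absurd.
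\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{red}, we have $V=W\circ z^r$, where $\sigma'=\zeta^rz$ has order $d'\geq d/r>2\deg W$. If $\deg W=1$, then i) holds. Otherwise $(W,\sigma')$ is reduced, and Theorem \ref{two} gives $\deg W=2$ and $d'\geq5$.

Let $\iota$ be the involution in $\Sigma(W)$. The group $\langle\iota,\sigma'\rangle\subseteq\Sigma(\Phi)$ is finite, and it is not abelian by Lemma \ref{easy}, i). So it is dihedral or isomorphic to $A_5$. In the first case, $\iota=c/z$, and ii) holds.

In the second case, $d'=5$. Thus $d=5\gcd(d,r)>4r$, which gives $d=5r$. The group $\Sigma(U\circ W)$ contains $\iota$ and is normalized by $\sigma'$, so it contains the whole simple group $\langle\iota,\sigma'\rangle$. Hence $F=X\circ\theta_{A_5}\circ z^r$ for some $X$, and iii) holds.
\end{proof}

\begin{remark}\label{sharp}
Take an octahedral group $K$ containing $iz$, and an involution $\iota\in K$ not preserving $\{0,\infty\}$. Then $F=\theta_K\circ z^r$ has the right factor $V=\theta_{\langle\iota\rangle}\circ z^r$, and $\Sigma(F)$ contains a rotation of order $4r=2\deg V$. None of the alternatives of Theorem \ref{t4} holds here, so its assumption on $d$ cannot be weakened.
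\end{remark}

\section{Groups $G(A^{\circ k})$, $\Sigma_\infty(A)$, and $\Aut_\infty(A)$}

We begin with the extremal functions. For each $n\geq3$, the examples below provide a function $A$ of degree $n$, not conjugate to $z^{\pm n}$, and a group $K$ such that
\begin{equation}\label{ext}
K\subseteq G(A),\qquad\gamma_A(K)\subseteq K,\qquad|K|=M(n).
\end{equation}
These conditions imply that $K\subseteq G(A^{\circ k})$ for all $k\geq1$.

\begin{example}\label{ex1}
Let
$$A=\frac{z^n-1}{z^n+1},\qquad\varepsilon=e^{\pi i/n}.$$
This function is not conjugate to $z^{\pm n}$, as its critical values $\pm1$ differ from its critical points. We have $A(\varepsilon z)=1/A(z)$ and $A(1/z)=-A(z)$. So the group $K=\langle\varepsilon z,1/z\rangle\cong D_{4n}$ satisfies \eqref{ext} whenever $M(n)=4n$. For even $n$, we also have $A(-z)=A(z)$, whence $K\subseteq\Sigma(A^{\circ3})$; compare \cite{kls2}. For every $n$, we have $|\Sigma(A)|=n$.

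For $n=2$, this function appears in \cite{sym}, where it is shown that $G(A^{\circ2})\cong S_4$. Its third iterate is a M\"obius transformation of $z^4+z^{-4}$, so $G(A^{\circ3})$ contains an element of order eight. Thus the exception in Theorem \ref{t1} does occur.
\end{example}

\begin{example}\label{ex2}
Let $n=4$, and let $B$ be the second iterate of the quadratic function just considered. Then $K=G(B)\cong S_4$ and $\gamma_B(K)\cong S_4/D_4\cong D_6$. Isomorphic finite groups of M\"obius transformations are conjugate, so $\alpha\gamma_B(K)\alpha^{-1}\subset K$ for some $\alpha$. The function $A=\alpha\circ B$ has three critical values and satisfies \eqref{ext}.
\end{example}

\begin{example}\label{ex3}
For $n=5,7,11,13$, we use classical equivariant maps (compare \cite{dm}). Let $K$ be the octahedral group if $n=5$, and the icosahedral group otherwise. Let $\Delta$ be a fundamental triangle of the corresponding reflection group $K^*$, with angles $\pi/2,\pi/3,\pi/4$ or $\pi/2,\pi/3,\pi/5$. By the list of Schwarz \cite{sch}, the mirrors of $K^*$ bound a triangle $\Delta'$ with angles
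$$\Big(\frac\pi2,\frac{2\pi}3,\frac\pi4\Big),\quad\Big(\frac\pi2,\frac\pi3,\frac{2\pi}5\Big),\quad\Big(\frac\pi2,\frac{2\pi}3,\frac\pi5\Big),\quad\Big(\frac\pi2,\frac\pi3,\frac{3\pi}5\Big)$$
for $n=5,7,11,13$ respectively. In each case, the area of $\Delta'$ is $n$ times that of $\Delta$.

Replacing $\Delta'$ by a mirror image if necessary, map $\Delta$ conformally onto $\Delta'$, sending vertices to the corresponding vertices. The angles of $\Delta'$ are integer multiples of those of $\Delta$. Hence this map extends by reflection to a rational function $A$, whose degree is the ratio $n$ of the areas. The reflections in the sides of $\Delta'$ belong to $K^*$, so \eqref{ext} holds. The function $A$ is not conjugate to $z^{\pm n}$, because $K$ preserves no pair of points.
\end{example}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\sigma\in G(A^{\circ k})$ has order $d>2n$. After a conjugation, we may assume that $\sigma=\zeta z$. Apply Theorem \ref{t4} to $F=A^{\circ k}$ and $V=A$. Case iii) is impossible, since a function $W\circ z^r$ with $\deg W=2$ has solvable monodromy group, and so do its iterates. In cases i) and ii), $A$ is a Galois covering with a cyclic or dihedral group. Theorem \ref{gal} then shows that $n=2$, that $k$ is odd, and that $d\leq8$. This proves the statement about orders of elements.

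Consequently, if $G(A^{\circ k})$ is cyclic or dihedral, its order is at most $4n\leq M(n)$ for $n\geq 3$, and at most $16$ for $n=2$. The remaining groups are covered by Corollary \ref{poly}. Examples \ref{ex1}--\ref{ex3} show that the bound is attained for $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t1}, the groups $\Sigma(A^{\circ k})$ and $\Aut(A^{\circ k})$ have bounded orders. They can only grow when $k$ is replaced by a multiple. So there is an even $k$ with $\Sigma_\infty(A)=\Sigma(A^{\circ k})$ and $\Aut_\infty(A)=\Aut(A^{\circ k})$.

If $\Sigma_\infty(A)$ is cyclic or dihedral, its order is at most $4n$ by Theorem \ref{t1}. If it is $A_4$ or $S_4$, then $6\mid n$ by (F1), and if it is $A_5$, then $30\mid n$. In all cases, $|\Sigma_\infty(A)|\leq4n$.

Let $n$ be odd. Then $\Sigma_\infty(A)$ has odd order $d$, so it is cyclic, and we may assume that it is generated by $\sigma=\zeta z$. Suppose that $d>n$. By Lemma \ref{red}, we have $A=W\circ z^r$, where $\sigma'=\zeta^rz$ has order greater than $\deg W$, and the function $A^{\circ(k-1)}\circ W$ is $\sigma'$-invariant. This function has odd degree, so $\deg W=1$ by Lemma \ref{odd}. Now Theorem \ref{gal}, ii) gives $\sigma^2\in\Sigma(A)$. As $d$ is odd, it follows that $d\leq n$, a contradiction. Both bounds for $\Sigma_\infty(A)$ are attained in Example \ref{ex1}.

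Next, suppose that $|\Aut_\infty(A)|>60$. Then this group is cyclic or dihedral, and its rotation subgroup is generated by an element $\sigma$ of order $d>30$. Theorem \ref{eight} gives $\sigma\in G(A)$. The transformation $\sigma_1=\gamma_A(\sigma)$ satisfies
$$A^{\circ(k-1)}\circ\sigma_1=\sigma\circ A^{\circ(k-1)}.$$
Hence $\sigma_1$ has order $d$, and Theorem \ref{eight} gives $\sigma_1\in G(A)$. By Lemma \ref{qp}, $A$ is not a quasi-power, so $d\leq n$ by (F2). If $\Aut_\infty(A)$ is dihedral, then $d$ is coprime to $n$ by Lemma \ref{cop}, so $d\leq n-1$. Thus $|\Aut_\infty(A)|\leq2n-2$.

Finally, for $n\geq31$ the function
$$A=z\,\frac{z^{n-1}-2}{2z^{n-1}-1},$$
whose analogue for $n=7$ appears in \cite{sym}, commutes with $1/z$ and with the rotation of order $n-1$ about the origin. It has a fixed point with multiplier $2$, so it is not conjugate to $z^{\pm n}$.
\end{proof}

\section{Groups $E(A)$ and the measure of maximal entropy}

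Recall that $A_*\mu_A=\mu_A$, and that $\mu_A$ is the limit of the measures $n^{-k}(A^{\circ k})^*\omega$ for any smooth probability measure $\omega$ on $\C\P^1$ (see \cite{lyu}). We need two further results. By Levin's theorem \cite{lev}, if $A$ is not conjugate to $z^{\pm n}$, then only finitely many rational functions of degree $n$ have the measure of maximal entropy $\mu_A$. As $\Aut(A)$ is finite, it follows that $E(A)$ is finite.

Call a function {\it special} if it is a Latt\`es map or is conjugate to $z^{\pm n}$ or to $\pm T_n$, where $T_n$ is the Chebyshev polynomial. By the theorem of Levin and Przytycki \cite{lp}, in the form given by Ye \cite[Theorem 1.7]{ye}, if $A$ and $B$ are non-special and $\mu_A=\mu_B$, then
\begin{equation}\label{lpe}
A^{\circ2i}=A^{\circ i}\circ B^{\circ j}\quad\text{for some } i,j\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
If $A=\pm T_n$, then $\mu_A$ is the arcsine measure on a segment. Elements of $E(A)$ permute the endpoints and fix the midpoint, so $|E(A)|\leq2$. If $A$ is a Latt\`es map, then $\mu_A$ is the image of the Haar measure on a torus under a finite Galois covering (see \cite{mil}). Its density is locally bounded except at the three or four critical values of this covering. The group $E(A)$ permutes these points, so $|E(A)|\leq12\leq M(n)$.

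Let $A$ be non-special. For $\sigma\in E(A)$, we apply \eqref{lpe} to $B=\sigma^{-1}\circ A\circ\sigma$, and see that $\C(A\circ\sigma)=\C(B)$ contains all sufficiently high iterates of $A$. Hence the field
$$\bigcap_{\sigma\in E(A)}\C(A\circ\sigma)$$
contains an iterate $A^{\circ N}$. If $F$ generates this field, then
$$E(A)\subseteq G(F),\qquad F=U\circ A,\qquad A^{\circ N}=X\circ F$$
for some $U$ and $X$. In particular, $\deg F$ has the same prime divisors as $n$. By Corollary \ref{poly}, we may therefore assume that $E(A)$ is cyclic or dihedral. After a conjugation, its rotation subgroup is generated by $\sigma=\zeta z$, of order $d$. If $d\leq2n$, we are done. So let $d>2n$, and apply Theorem \ref{t4} to $F=U\circ A$.

Case iii) is impossible, since in this case $A$, and with it $A^{\circ N}$ and $F$, would have solvable monodromy group.

In case i), $\sigma\in G(A)$, and $\gamma_A(\sigma)$ has order at least $d/n>2$. It preserves $A_*\mu_A=\mu_A$, so it lies in $E(A)$ and is a power of $\sigma$. Hence $\gamma_A(\sigma)\in G(A)$, contrary to Lemma \ref{qp}.

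In case ii), $\Sigma(A)\subseteq\Sigma(F)$ contains an involution $\iota$ of the form $c'/z$. Since $\Sigma(F)$ is normal in $G(F)$, it contains $\sigma\iota\sigma^{-1}\iota=\sigma^2$. Thus $\sigma^2\in\Sigma(A^{\circ2N})$. If $n>2$, then $A$ is a dihedral Galois covering, and Theorem \ref{gal}, i) gives $d\leq2n$, a contradiction. If $n=2$, then Theorem \ref{gal}, iii) gives $d\leq8$, so $|E(A)|\leq16<M(2)$.

It remains to show that the bound is attained for $n\geq3$. Take $A$ and $K$ satisfying \eqref{ext}, and a smooth $K$-invariant probability measure $\omega$. All the measures $(A^{\circ k})^*\omega$ are $K$-invariant, and hence so is $\mu_A$. Therefore, $K\subseteq E(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dm} P. Doyle, C. McMullen, {\it Solving the quintic by iteration}, Acta Math. 163 (1989), 151--180.

\bibitem{kls1} S. Koch, K. Lindsey, T. Sharland, {\it Bicritical rational maps with a common iterate}, arXiv:2209.08012.

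\bibitem{kls2} S. Koch, K. Lindsey, T. Sharland, {\it On the deck groups of iterates of bicritical rational maps}, arXiv:2210.03148.

\bibitem{lev} G. Levin, {\it Symmetries on Julia sets}, Math. Notes 48 (1990), 1126--1131; {\it Letter to the editor}, Math. Notes 69 (2001), 432--433.

\bibitem{lp} G. Levin, F. Przytycki, {\it When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. 125 (1997), 2179--2190.

\bibitem{lyu} M. Lyubich, {\it Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem{mad} W. Mader, {\it Minimale $n$-fach kantenzusammenh\"angende Graphen}, Math. Ann. 191 (1971), 21--28.

\bibitem{mil} J. Milnor, {\it On Latt\`es maps}, in: Dynamics on the Riemann Sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem{fin} F. Pakovich, {\it Finiteness theorems for commuting and semiconjugate rational functions}, Conform. Geom. Dyn. 24 (2020), 202--229.

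\bibitem{sym} F. Pakovich, {\it On symmetries of iterates of rational functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 1677--1701; arXiv:2006.08154.

\bibitem{int} F. Pakovich, {\it On intersections of function fields}, arXiv:2603.29609.

\bibitem{sch} H. A. Schwarz, {\it Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt}, J. Reine Angew. Math. 75 (1873), 292--335.

\bibitem{wz} J. Wang, H. Zhang, {\it Nontrivial independent sets of bipartite graphs and cross-intersecting families}, J. Combin. Theory Ser. A 120 (2013), 129--141.

\bibitem{wat} M. Watkins, {\it Connectivity of transitive graphs}, J. Combin. Theory 8 (1970), 23--29.

\bibitem{ye} H. Ye, {\it Rational functions with identical measure of maximal entropy}, Adv. Math. 268 (2015), 373--395; arXiv:1211.4303.

\end{thebibliography}

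\end{document}
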